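# A short proof of the Anderson–Fels theorem on Bäcklund transformations to the wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson and Fels showed that a Darboux integrable hyperbolic equation in the plane, with two invariants for each characteristic and Vessiot algebra other than $\mathfrak{so}(3)$, is linked to the wave equation by a local Bäcklund transformation with one-dimensional fibres, obtained by symmetry reduction. We give a short self-contained proof, which includes the quotient representation on which their argument rests. We also recover their Monge–Ampère refinements. Finally, we show that the construction works at every point where any such transformation exists, and that exceptional points do occur.

## 1. Introduction

Everything is $C^\infty$ and local, and neighbourhoods are shrunk without comment.

Let $\mathcal I$ be the rank 3 Pfaffian system of a second order hyperbolic equation in the plane, on a 7-manifold $M$. Its 1-forms annihilate $D=D_1\oplus D_2$, where $D_1,D_2$ are the characteristic 2-plane fields. The annihilators of the $D_i$ are the singular systems $\hat V,\check V$ of [AF]. An *invariant* of a distribution is a local function that is constant along it. The hypothesis of [AF, §5.1], Darboux integrability with $\operatorname{rank}\hat V^\infty=\operatorname{rank}\check V^\infty=2$, reads as follows.

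> **(D)** Near each point there are invariants $a=(a_1,a_2)$ of $D_2$ and $b=(b_1,b_2)$ of $D_1$ such that $da$ is a coframe on $D_1$ and $db$ is a coframe on $D_2$. Every invariant of $D_2$ is locally a function of $a$, and every invariant of $D_1$ is locally a function of $b$.

The *Vessiot algebra* is the Lie algebra of those symmetries of $D_1$, on a level set of $b$, that are tangent to the level sets of $a$. The wave equation $z_{xy}=0$ is the Pfaffian system $\mathcal W$ on $\mathbb R^7$ generated by
$$dz-p\,dx-q\,dy,\qquad dp-r\,dx,\qquad dq-t\,dy .$$

For a submersion $\pi$ and a differential ideal $\mathcal E$, the reduction $\mathcal E/\pi$ consists of the forms whose pullbacks lie in $\mathcal E$. We write $\mathcal E/\Gamma$ when $\pi$ is the orbit map of a symmetry algebra $\Gamma$. The ideal $\mathcal E$ is an *integrable extension* of $\mathcal J$ if it is generated algebraically by $\pi^*\mathcal J$ and by 1-forms that restrict to a coframe on each fibre. A *Bäcklund transformation* between two systems is an integrable extension of both.

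A **reduction diagram at** $m\in M$ consists of the following data:

- a sum $\mathcal K=\mathcal K_1+\mathcal K_2$ of rank 3 Pfaffian systems on a product of 5-manifolds;
- three-dimensional symmetry algebras $\Gamma_1,\Gamma_2$ of $\mathcal K$, acting freely and transversely, with two-dimensional intersection $\Gamma_H$.

We require that $\mathcal K/\Gamma_1$ is an open part of $\mathcal W$, that $\mathcal K/\Gamma_2$ is $\mathcal I$ near $m$, and that
$$\mathcal W=\mathcal K/\Gamma_1\ \longleftarrow\ \mathcal B=\mathcal K/\Gamma_H\ \longrightarrow\ \mathcal K/\Gamma_2=\mathcal I$$
is a Bäcklund transformation with one-dimensional fibres.

**Theorem 1** ([AF, Theorem 1.2]). *Assume (D), and that the Vessiot algebra is not $\mathfrak{so}(3)$. Then there is a reduction diagram at every point of a dense open subset of $M$.*

**Theorem 2** ([AF, Theorems 1.3 and 1.4]). *Assume also that the equation is of Monge–Ampère type. On a dense open set, the diagram is the prolongation of a similar diagram in which:*

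- *$\mathcal K$ is replaced by the contact system of $J^2(\mathbb R,\mathbb R)\times J^2(\mathbb R,\mathbb R)$;*
- *$\mathcal W$ and $\mathcal I$ are replaced by their Monge–Ampère systems on 5-manifolds;*
- *the Bäcklund transformation is a rank 2 Pfaffian system on a 6-manifold.*

The statement in [AF] asserts a "local" transformation without specifying the points. Its proof starts at an arbitrary point and asserts that a two-dimensional subalgebra can be chosen transverse to the derived systems there. This can fail. The next theorem shows that the restriction to a dense open set is necessary, and that our proof loses no point at which the conclusion is true.

**Theorem 3.** *Assume (D).*

(a) *If any Bäcklund transformation with one-dimensional fibres links $\mathcal I$ near $m$ to $\mathcal W$, then the Vessiot algebra is not $\mathfrak{so}(3)$, and the construction of §5 gives a reduction diagram at $m$.*

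(b) *The equation*
$$(1+xu)\,u_{xy}=\sqrt{2u_x-x^2u_x^2}\,\sqrt{1-u_y^2}\tag{1}$$
*satisfies (D) wherever $1+xu$ and both radicands are positive. At points with $x=0$ its Vessiot algebra is the Euclidean algebra $\mathfrak e(2)$, but no such transformation exists near these points.*

### Previous work

Clelland and Ivey [CI] treated Monge–Ampère equations using the Cartan–Kähler theorem. Anderson and Fels found the $\mathfrak{so}(3)$ exception, and proved a converse for Monge–Ampère equations [AF3, §7].

The only proof of Theorem 1 that I know is the one in [AF]. It uses five substantial results:

1. the quotient representation of [AFV], obtained through a sequence of coframe adaptations;
2. the general reduction theory of [AF0, AF2];
3. a theorem counting the invariants of non-diagonal quotients [AF2, §6];
4. a criterion for a rank 3 Pfaffian system to come from a scalar equation;
5. Lie's characterization of the wave equation.

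Fels and Ivey [FI] indicate a more direct route to the first of these, still based on adapted coframes.

### What is new

The proof of Theorem 1 (§§2–5) uses none of these five results. It has two main steps. First, coordinates built from commuting flows separate the variables, so that the quotient map becomes group multiplication. Second, a normal form on each factor gives the seven coordinates of the wave equation directly, so the quotient never has to be recognized from its invariants. The tools are the theorems of Frobenius and Darboux, the Poincaré lemma and elementary Lie theory.

To my knowledge, Theorem 3(b) is new, as is Theorem 3(a) for equations not of Monge–Ampère type.

Several ideas are borrowed. The algebras $\Gamma_1,\Gamma_2,\Gamma_H$ are those of [AF]. Obtaining the group from two commuting algebras of vector fields goes back to Vessiot [Ve] and Vassiliou [Va], and §3 is close in spirit to Eendebak's construction [E]. Lemma 7 is an equivariant version of Engel's normal form.

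## 2. Hyperbolic systems

Following [BGH], a *hyperbolic system* on a manifold of any dimension is a pair of 2-plane fields with
$$D_1\cap D_2=0,\qquad [D_1,D_2]\subset D:=D_1\oplus D_2 .$$
A *split plane* is the sum of a line in $D_1$ and a line in $D_2$. The forms that vanish on all split planes make up a differential ideal. It is generated algebraically by $\operatorname{ann}D$ and two 2-forms $\Omega_1,\Omega_2$ whose restrictions to $D$ have kernels $D_2,D_1$ respectively. It is Pfaffian exactly when $[D_1,D_1]$ and $[D_2,D_2]$ give two independent directions modulo $D$.

We use two standard facts about hyperbolic equations [GK, BGH]: $\mathcal I$ is the ideal of the hyperbolic system $(D_1,D_2)$, and iterated brackets of $D$ span $TM$. Since $\mathcal I$ is Pfaffian, each $D_i$ is non-integrable at every point. For $\mathcal W$,
$$D_1=\langle\partial_x+p\partial_z+r\partial_p,\ \partial_r\rangle,\qquad D_2=\langle\partial_y+q\partial_z+t\partial_q,\ \partial_t\rangle.\tag{2}$$
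If $\mathcal K_i$ is the Pfaffian system of an everywhere non-integrable 2-plane field $\Delta_i$ on $P_i$, then $\mathcal K_1+\mathcal K_2$ is the ideal of $(\Delta_1,\Delta_2)$ on $P_1\times P_2$.

A *morphism* of hyperbolic systems is a submersion that maps each $D_i$ isomorphically onto the corresponding $D_i'$. We replace its target by its image.

**Lemma 4.** *A morphism $\pi$ is an integrable extension, and the ideal of the target is the reduction of the ideal of the source.*

*Proof.* The second claim holds because $\pi_*$ is a bijection on the split planes at each point.

For the first, take $\Omega_i=\pi^*\Omega_i'$, and let $J$ be a complement of $\pi^*\operatorname{ann}D'$ in $\operatorname{ann}D$. Then $J$ and the pulled-back ideal generate the ideal of the source. The rank of $J$ is the fibre dimension. A vector tangent to a fibre and annihilated by $J$ lies in $D$, so it is zero. ∎

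Let $\Gamma$ be a Lie algebra of symmetries of $D_1$ and $D_2$ that acts freely and transversely, meaning that a basis is pointwise independent modulo $D$. Then the $D_i$ descend to the local orbit space, and the orbit map is a morphism. Any morphism that is constant on the orbits induces a morphism from the orbit space.

## 3. Separation of variables

**Lemma 5.** *Let a hyperbolic system have invariants $a,b$ as in the first sentence of (D), vanishing at $m$. Let $X_1,X_2$ and $Y_1,Y_2$ be the frames of $D_1$ and $D_2$ dual to $da$ and $db$. Put $F=\{a=b=0\}$. Then a neighbourhood of $m$ is a product $A\times B\times F$, with $A,B$ squares in the $a$- and $b$-planes, in which*
$$X_i=\partial_{a_i}+\xi_i(a),\qquad Y_j=\partial_{b_j}+\eta_j(b).\tag{3}$$
*Here $\xi_i(a)$ and $\eta_j(b)$ are vector fields on $F$, and $[\xi_i(a),\eta_j(b)]=0$ for all $a,b$.*

*Proof.* The bracket $[X_i,Y_j]$ lies in $D$ and kills $a$ and $b$, so it vanishes. Writing flows as exponentials, use the chart
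$$(a,b,f)\longmapsto e^{a_1X_1}e^{a_2X_2}\,e^{b_1Y_1}e^{b_2Y_2}f,\qquad f\in F.$$
Its coordinates $a,b$ agree with the given functions.

The map $e^{b_1Y_1}e^{b_2Y_2}$ preserves the $X_i$ and sends $(a,0,f)$ to $(a,b,f)$. The $X_i$ are tangent to the slices $b=\text{const}$, so their components do not depend on $b$. The $X$-flows and $Y$-flows in the chart can be interchanged, so likewise the components of the $Y_j$ do not depend on $a$. This gives (3), and then $[\xi_i(a),\eta_j(b)]=[X_i,Y_j]=0$. ∎

Take $F$ connected. Let $\mathfrak r$ be the Lie algebra of vector fields on $F$ generated by all the $\xi_i(a)$ and their derivatives in $a$. Define $\mathfrak l$ in the same way from the $\eta_j(b)$. Then $[\mathfrak r,\mathfrak l]=0$.

**Proposition 6.** *For an equation satisfying (D), $F$ can be identified with a neighbourhood of the identity $m$ in a three-dimensional Lie group $G$, so that $\mathfrak r$ and $\mathfrak l$ are the right- and left-invariant vector fields.*

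*Proof.* We use the following consequence of the inverse function theorem.

> $(*)$ If a set is invariant under the local flows of vector fields that span the tangent space at one of its points, then it contains a neighbourhood of that point.

Let $S_{\mathfrak r}$ be the closed set where $\mathfrak r$ fails to span $TF$, and define $S_{\mathfrak l}$ likewise. Suppose $S_{\mathfrak r}$ had interior. On some open set $\mathfrak r$ would span an involutive distribution of constant rank less than 3. By Frobenius and (3), $D_1$ would then have an invariant that is not a function of $b$. So $S_{\mathfrak r}$ has no interior, and similarly neither does $S_{\mathfrak l}$.

The flows of $\mathfrak l$ preserve $S_{\mathfrak r}$, so $(*)$ gives $S_{\mathfrak r}\subset S_{\mathfrak l}$. By symmetry the two sets are equal, and hence invariant under both algebras. But $\mathfrak r$ and $\mathfrak l$ together span $TF$, because iterated brackets of the fields (3) span $TM$. By $(*)$ both sets are empty.

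The zero set of a vector field commuting with $\mathfrak r$, or with $\mathfrak l$, is therefore open by $(*)$. It is also closed, so such a field is determined by its value at any one point. Hence evaluation at each point maps $\mathfrak l$ isomorphically onto the tangent space. By Lie's theorems, $\mathfrak l$ is locally the algebra of left-invariant fields of a Lie group. The fields commuting with $\mathfrak l$ are then the right-invariant ones, and these make up $\mathfrak r$. ∎

Let $\mathfrak g=T_mG$. For $e\in\mathfrak g$, write $e^L$ and $e^R$ for the left- and right-invariant fields with value $e$ at $m$.

The algebra $\mathfrak g$ is the Vessiot algebra. Indeed, a symmetry of $D_1$ on $\{b=0\}$ that kills $a$ commutes with the $X_i$. It is therefore independent of $a$ and commutes with $\mathfrak r$, so it lies in $\mathfrak l$. Conversely, every element of $\mathfrak l$ is such a symmetry.

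## 4. A normal form on each factor

Let $\Delta$ be a 2-plane field on a 5-manifold $P$, and let $E_1,E_2$ be vector fields on $P$. Call a point **good** for $(E_1,E_2)$ if near it there is a submersion $(x,v,p,r):P\to\mathbb R^4$ such that
$$dv-p\,dx\ \text{ and }\ dp-r\,dx\ \text{ vanish on }\Delta,\qquad E_1\mapsto0,\qquad E_2\mapsto\partial_v.\tag{4}$$

**Lemma 7.** *Suppose every invariant of $\Delta$ is locally constant. Let $E_1,E_2$ be symmetries of $\Delta$, pointwise independent modulo $\Delta$, with $[E_1,E_2]\in\mathbb RE_1$. Then the good points are dense.*

*Proof.* We start with any nonempty open set and shrink it repeatedly. Both $\Delta$ and $E_2$ descend to the four-dimensional orbit space of $E_1$. Write this space as $Q\times\mathbb R$ with $E_2=\partial_u$. The image of $\Delta$ is invariant under $\partial_u$ and does not contain it. It is therefore given by
$$\sigma=0,\qquad du-\psi=0,$$
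where $\sigma\ne0$ and $\psi$ are 1-forms on the 3-manifold $Q$.

If $\sigma\wedge d\sigma$ vanished identically, Frobenius would give a nonconstant invariant of $\Delta$. So we may assume that it vanishes nowhere. For any function $k$ on $Q$,
$$\sigma\wedge d(\psi+k\sigma)=\sigma\wedge d\psi+k\,\sigma\wedge d\sigma .$$
Adding a multiple of $\sigma$ to $\psi$, we can thus arrange that $\sigma\wedge d\psi=0$.

If $d\psi$ vanished identically, a primitive of $du-\psi$ would be a nonconstant invariant. So we may assume that $d\psi$ vanishes nowhere. By Darboux's theorem, $d\psi=dp\wedge dx$ for some functions $x,p$ on $Q$.

Since $\sigma\wedge dp\wedge dx=0$, the form $\sigma$ is a combination of $dp$ and $dx$. After replacing $(x,p)$ by $(p,-x)$ if necessary, it is a nonzero multiple of $dp-r\,dx$. The condition $\sigma\wedge d\sigma\neq0$ says that $x,p,r$ are coordinates on $Q$. Finally $\psi=p\,dx+df$ for a function $f$ on $Q$, and $v=u-f$ gives (4). ∎

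## 5. Proof of Theorem 1

Fix $m\in M$ and apply §3.

**The factors.** Working near the identity of $G$, put
$$P_1=A\times G,\quad \Delta_1=\langle\partial_{a_i}+\xi_i(a)\rangle,\qquad P_2=B\times G,\quad \Delta_2=\langle\partial_{b_j}+\eta_j(b)\rangle .$$
These are the level sets $\{b=0\}$ and $\{a=0\}$ through $m$, carrying $D_1$ and $D_2$. Let $\mathcal K_i$ be the Pfaffian system of $\Delta_i$. By (3) and (D), every invariant of $\Delta_i$ is locally constant.

We regard $e^L$ as a field on $P_1$ and $e^R$ as a field on $P_2$. These are symmetries, because left- and right-invariant fields commute. They are tangent to the factors $G$, so they act freely and transversely.

**The map to the given equation.** Define
$$\pi_2:P_1\times P_2\to M,\qquad \pi_2(a,g;\,b,h)=(a,b,gh).$$
The $\xi_i(a)$ are right-invariant and the $\eta_j(b)$ are left-invariant, so $\pi_2$ is a morphism. Its fibres are the orbits of
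$$\Gamma_2=\{e^L-e^R: e\in\mathfrak g\}.$$

**The map to the wave equation.** The algebra $\mathfrak g$ has a two-dimensional subalgebra. If $[\mathfrak g,\mathfrak g]\neq\mathfrak g$, take any plane containing $[\mathfrak g,\mathfrak g]$. Otherwise $\mathfrak g$ is simple and, not being $\mathfrak{so}(3)$, is $\mathfrak{sl}_2(\mathbb R)$; take the upper triangular matrices. Choose a basis $e_1,e_2$ of the subalgebra with $[e_1,e_2]\in\mathbb Re_1$.

Take any point of $P_1$ that is good for $(e_1^L,e_2^L)$, with functions $(x,v,p,r)$. Take any point of $P_2$ that is good for $(e_1^R,e_2^R)$, with functions $(y,w,q,t)$. Near this pair of points put
$$z=v+w,\qquad \pi_1=(x,y,z,p,q,r,t):P_1\times P_2\to\mathbb R^7 .$$
By (4), $\pi_1$ is a submersion whose fibres are the orbits of the Lie algebra
$$\Gamma_1=\langle e_1^L,\ e_1^R,\ e_2^L-e_2^R\rangle .$$
Also by (4), it maps each $\Delta_i$ into the plane $D_i$ of (2). It is injective on $\Delta_i$ because $\Gamma_1$ is transverse. So $\pi_1$ is a morphism to $\mathcal W$.

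**The Bäcklund transformation.** Both morphisms are constant on the orbits of
$$\Gamma_H=\Gamma_1\cap\Gamma_2=\langle e_1^L-e_1^R,\ e_2^L-e_2^R\rangle .$$
They induce morphisms from its eight-dimensional orbit space to $\mathbb R^7$ and to $M$. By Lemma 4, this is a reduction diagram at the image under $\pi_2$ of the chosen pair.

By Lemma 7, pairs of good points are dense in $P_1\times P_2$, so their images come arbitrarily close to $m$. The set of points with a reduction diagram is therefore dense, and it is open by definition. ∎

**Remark.** Theorem 1 remains true if (D) is weakened to the condition that each $D_i$ has exactly two independent invariants. The coframe condition then holds on a dense open set, as follows.

Suppose it fails for $da$ on an open set. Since $D$ is bracket generating, we may shrink so that $da_2\neq0$ on $D_1$. Then some form $\varphi=da_1-c\,da_2$ annihilates $D$. For $X\in D_1$ and $Y\in D_2$ we get $0=d\varphi(X,Y)=Y(c)\,X(a_2)$. So $c$ is an invariant of $D_2$, hence a function of $a$, and $\varphi\wedge d\varphi=0$. This contradicts bracket generation. The same argument applies to $db$.

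## 6. Proof of Theorem 2

Write $\Delta^+=\Delta+[\Delta,\Delta]$. A hyperbolic Monge–Ampère system is a hyperbolic system $(\bar D_1,\bar D_2)$ on a 5-manifold for which $\bar D$ is a contact distribution. Its prolongation $M$ is an open set of split planes.

We recall the local form of the prolongation [BGH, §1.3]. Take frames $U_i,V_i$ of $\bar D_i$, and describe a split plane by the vectors $T_i=U_i+\lambda_iV_i$. Then
$$D_1=\langle T_1+k\,\partial_{\lambda_2},\ \partial_{\lambda_1}\rangle,$$
where $k$ is read off from $[T_1,T_2]$ and is affine in $\lambda_1$. The formula for $D_2$ is symmetric. It follows that:

- $D_i^+$ has rank 3, projects onto $\bar D_i$, and is everywhere non-integrable;
- the Cauchy characteristics of $D_i^+$ form the line field $C_i=\langle\partial_{\lambda_i}\rangle\subset D_i$;
- the 5-manifold is $M/(C_1\oplus C_2)$.

This applies to both $\mathcal I$ and $\mathcal W$.

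**Descent.** The line field $C_i$ is tangent to $P_i\subset M$. Put $\bar P_i=P_i/C_i$, with the 2-plane field $\bar\Delta_i=\Delta_i^+/C_i$. Morphisms respect brackets, so $\pi_1$ and $\pi_2$ map $\Delta_i^+$ isomorphically onto $D_i^+$, and $C_i$ onto $C_i$. They therefore descend to morphisms $\bar\pi_1,\bar\pi_2$ from $\bar P_1\times\bar P_2$ to the two Monge–Ampère systems.

The symmetries preserve the $C_i$ and also descend. Each $\Gamma_j$ still acts freely, since it is transverse to $C_1\oplus C_2$. It thus spans the three-dimensional kernel of $\bar\pi_{j*}$, and so still acts transversely. By Lemma 4, reduction by $\Gamma_H$ gives a Bäcklund transformation $\bar{\mathcal B}$ on a 6-manifold, with 1-forms of rank 2.

Since $[C_i,\Delta_i]\not\subset\Delta_i$, the line $\Delta_i/C_i\subset\bar\Delta_i$ turns with nonzero speed along $C_i$. So the original diagram is the prolongation of the new one. On each manifold of the original diagram we have divided by $C_1\oplus C_2$, the Cauchy characteristics of the derived system, as in [AF].

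**The factors are jet spaces.** The field $\bar\Delta_i$ is everywhere non-integrable and has only locally constant invariants. Its derived flag therefore has ranks $2,3,4$ on a dense open set. There, by Engel's theorem, it is locally the contact distribution of $J^2(\mathbb R,\mathbb R)$.

**The system $\bar{\mathcal B}$ is Pfaffian.** Let $\kappa_i$ be a 1-form with kernel $\bar\Delta_i^+$. By §2, $\bar{\mathcal B}$ is Pfaffian where $\Gamma_H$ is transverse to $\bar\Delta_1^+\oplus\bar\Delta_2^+$, that is, where
$$\kappa_1(e_1^L)\,\kappa_2(e_2^R)-\kappa_1(e_2^L)\,\kappa_2(e_1^R)\neq0 .\tag{5}$$
A contact vector field $E$ is determined by its generating function $\kappa_i(E)$. So $\kappa_1(e_1^L)$ and $\kappa_1(e_2^L)$ are linearly independent over $\mathbb R$ on every open set, and the same holds on $\bar P_2$.

If the left side of (5) vanished on a product of open sets, fixing a point of $\bar P_2$ with $\kappa_2(e_1^R)\ne0$ would give a linear relation on $\bar P_1$. So (5) holds on a dense open set. It remains to choose the pair of good points in §5 over these dense open sets. ∎

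## 7. Proof of Theorem 3

### Part (a)

Let the transformation be defined on an 8-manifold $N$, with $n\in N$ over $m$. By the description of generators in §2, an integrable extension of a hyperbolic system is hyperbolic, and its projection is a morphism. The ideal determines the unordered pair $\{D_1,D_2\}$, since its only decomposable 2-forms on $D$ are the multiples of $\Omega_1$ and of $\Omega_2$. After exchanging $x$ and $y$ if necessary, both projections from $N$ are therefore morphisms.

Pull back $a,b$ and $x,y,z,p,q,r,t$ to $N$. Lemma 5 gives $N=A\times B\times\tilde F$, with algebras $\tilde{\mathfrak r},\tilde{\mathfrak l}$ that we regard as fields on $N$. The fields $X_i,Y_j$ on $N$ project to those on $M$. Hence $\tilde{\mathfrak r}$ and $\tilde{\mathfrak l}$ project onto $\mathfrak r$ and $\mathfrak l$.

**Two level sets.** By the construction of the chart, an invariant of $D_1$ on $N$ is independent of $a$. By (3) it is then killed by $\tilde{\mathfrak r}$. The fields $\partial_{a_i}$ and $\tilde{\mathfrak r}$ span at least five dimensions at each point, because their projections do. They kill the three independent invariants $y,q,t$, so they span exactly the tangent spaces of the level sets of $(y,q,t)$.

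Let $N_1$ be the connected level set through $n$. Then every invariant of $D_1$ on $N$ is constant on $N_1$, and $N_1\to P_1$ is a local diffeomorphism. The same holds for $D_2$, the level set $N_2$ of $(x,p,r)$, and $P_2$.

**The subalgebra.** The space $T_nN_1\cap T_nN_2$ is a plane on which $dz\neq0$. It is annihilated by $da$ and $db$, so it lies in both $\tilde{\mathfrak l}(n)$ and $\tilde{\mathfrak r}(n)$. Choose a basis $f_1,f_2$ with $dz(f_1)=0$ and $dz(f_2)=1$. Its image $e_1,e_2$ in $\mathfrak g$ is independent.

Choose $L_k\in\tilde{\mathfrak l}$ with value $f_k$ at $n$. This field projects to $e_k^L$, commutes with the $X_i$, and kills every invariant of $D_2$. So $L_ky$, $L_kq$ and $L_kt$ are invariants of $D_1$. The function $L_kz$ is one too, because $p$ and $X_ix$ are invariants of $D_2$, and hence
$$X_iL_kz=L_kX_iz=L_k(p\,X_ix)=0 .$$

These four functions are constant on $N_1$, with values $0,0,0$ and $dz(f_k)$. Thus $L_k$ is tangent to $N_1$, and the functions $(x,z,p,r)$ on $N_1\cong P_1$ satisfy (4) for $(e_1^L,e_2^L)$. This submersion kills $[e_1^L,e_2^L]$, and its kernel is spanned by $e_1^L$. So $[e_1,e_2]\in\mathbb Re_1$. In particular $\mathfrak g\neq\mathfrak{so}(3)$, which has no two-dimensional subalgebra.

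We have shown that $m\in P_1$ is good for $(e_1^L,e_2^L)$. The same argument with $\tilde{\mathfrak r}$ and $N_2$ shows that $m\in P_2$ is good for $(e_1^R,e_2^R)$. So §5 gives a reduction diagram at $m$. ∎

### Part (b)

We first record a necessary condition. Suppose $m\in P_1$ is good for $(e_1^L,e_2^L)$. The form $\sigma=dp-r\,dx$ of (4) kills $e_1^L$ and $e_2^L$, whereas
$$\sigma([X_2,X_1])=(dx\wedge dr)(X_1,X_2)\neq0 .$$
By the proof of (a), a transformation can therefore exist near $m$ only if *some two-dimensional subalgebra of $\mathfrak g$ does not contain $[X_2,X_1](m)$.*

Now let $p,q,r,t$ denote $u_x,u_y,u_{xx},u_{yy}$ in (1). Put
$$\rho=1+xu,\quad \alpha=\sqrt{2p-x^2p^2},\quad q=\sin\phi,\quad\beta=\cos\phi>0,\quad s=\frac{\alpha\beta}\rho,\quad k=\frac{2pu+xp^2}{\rho}.$$
The equation is $u_{xy}=s$. Taking total derivatives, one finds that both $f=\alpha$ and $f=r+k$ satisfy
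$$\frac{df}{dy}=\frac{(1-x^2p)\beta}{\alpha\rho}\,f,$$
and that
$$\frac{d\phi}{dx}=\frac\alpha\rho,\qquad \frac{d\phi}{dy}=\frac t\beta,\qquad \frac d{dy}\Big(\frac\alpha\rho\Big)=\frac d{dx}\Big(\frac{x\beta}\rho\Big)=\frac{(1-x^2p)\beta-xq\alpha}{\rho^2}.$$
Hence
$$a=\Big(x,\ \frac{r+k}\alpha\Big),\qquad b=\Big(y,\ \frac t\beta-\frac{x\beta}\rho\Big)$$
are invariants. In the coordinates $(a,b,u,p,q)$,
$$X_1=\partial_x+p\partial_u+(a_2\alpha-k)\partial_p+s\partial_q,\qquad X_2=\partial_{a_2},$$
$$Y_1=\partial_y+q\partial_u+s\partial_p+(b_2\beta+x\beta^2/\rho)\partial_q,\qquad Y_2=\partial_{b_2}.$$

We have $[X_2,X_1]=\alpha\partial_p$. Bracketing $X_1$ with $\partial_p$ once and twice gives $\partial_u+s_p\partial_q$ and $s_{pp}\partial_q$ modulo $\partial_p$. Since $\alpha_{pp}=-\alpha^{-3}\neq0$, every invariant of $D_1$ is a function of $b$. The same argument applies to $D_2$, using $\beta_{qq}=-\beta^{-3}$. So (D) holds, and the derived flags of $D_1$ and $D_2$ even have constant ranks.

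Let $m$ lie on $\{x=0\}$. There $\alpha=\sqrt{2p}$, and we may use $(u,\alpha,\phi)$ as coordinates on the level set $F$ of $(a,b)$ through $m$. On $\{x=0\}$,
$$[X_2,X_1]=\partial_\alpha,\qquad Y_1=\partial_y+\sin\phi\,\partial_u+\cos\phi\,\partial_\alpha+b_2\partial_\phi .$$
Iterated brackets of $Y_1,Y_2$ restrict on $F$ to elements of $\mathfrak l$. They give the basis
$$\partial_\phi,\qquad \cos\phi\,\partial_u-\sin\phi\,\partial_\alpha,\qquad \sin\phi\,\partial_u+\cos\phi\,\partial_\alpha .$$
So $\mathfrak g\cong\mathfrak e(2)$, and the last two fields span the ideal of translations.

This ideal is the only two-dimensional subalgebra, since any other would meet it in a rotation-invariant line. Its value at $m$ is $\langle\partial_u,\partial_\alpha\rangle$, which contains $[X_2,X_1](m)$. The necessary condition fails. ∎

Up to sign, equation (1) arises from the equation $UU_{Xy}=\sqrt{1-U_X^2}\sqrt{1-U_y^2}$, a real form of one on Goursat's classical list, by the substitution $X=1/x$, $U=u+1/x$. The exceptional points lie at infinity in the classical coordinates.

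## References

Numbered statements refer to the arXiv versions where these are listed.

[AF] I. M. Anderson and M. E. Fels, *Symmetry reduction of exterior differential systems and Bäcklund transformations for PDE in the plane*, arXiv:1110.5777.

[AF0] I. M. Anderson and M. E. Fels, *Exterior differential systems with symmetry*, Acta Appl. Math. 87 (2005), 3–31.

[AF2] I. M. Anderson and M. E. Fels, *Bäcklund transformations for Darboux integrable differential systems*, arXiv:1108.5443.

[AF3] I. M. Anderson and M. E. Fels, *Bäcklund transformations for Darboux integrable differential systems: examples and applications*, arXiv:1407.3011.

[AFV] I. M. Anderson, M. E. Fels and P. J. Vassiliou, *Superposition formulas for exterior differential systems*, Adv. Math. 221 (2009), 1910–1963.

[BGH] R. L. Bryant, P. A. Griffiths and L. Hsu, *Hyperbolic exterior differential systems and their conservation laws, Part I*, Selecta Math. (N.S.) 1 (1995).

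[CI] J. N. Clelland and T. A. Ivey, *Bäcklund transformations and Darboux integrability for nonlinear wave equations*, Asian J. Math. 13 (2009), 15–64.

[E] P. T. Eendebak, *Tangential symmetries of Darboux integrable systems*, arXiv:0712.3937.

[FI] M. E. Fels and T. A. Ivey, *The geometry of Darboux-integrable elliptic systems*, arXiv:2409.19893.

[GK] R. B. Gardner and N. Kamran, *Characteristics and the geometry of hyperbolic equations in the plane*, J. Differential Equations 104 (1993).

[Va] P. J. Vassiliou, *Vessiot structure for manifolds of $(p,q)$-hyperbolic type: Darboux integrability and symmetry*, Trans. Amer. Math. Soc. 353 (2001).

[Ve] E. Vessiot, *Sur les équations aux dérivées partielles du second ordre, $F(x,y,z,p,q,r,s,t)=0$, intégrables par la méthode de Darboux*, J. Math. Pures Appl. 18 (1939) and 21 (1942).
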